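\documentclass[reqno]{amsart}
\usepackage{amssymb,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[The Calder\'on problem with critical singularities]{On the Calder\'on problem with critically singular potentials and degenerate conductivities}
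\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Schr\"odinger operators in the unit ball of $\bR^n$ which satisfy a Hardy inequality and whose potentials are bounded by a multiple of the inverse square of the distance to the boundary. They correspond to coercive operators $-\Delta+V$ on hyperbolic space with $V$ bounded. No decay and no limit at infinity is assumed, and the boundary measurement is the Na\"im kernel. When $n=2$, we prove that this kernel determines $V$ without any further hypothesis. When $n\ge3$, we prove the same for potentials which are arbitrary in the radial variable and have small mean oscillation along large spheres. As a consequence, the Dirichlet-to-Neumann map determines a class of conductivities which vanish or blow up like an unknown power of the distance to the boundary and need not have a boundary profile.
\end{abstract}

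\maketitle

\section{Introduction and main results}

This paper is about uniqueness in the inverse boundary value problem for Schr\"odinger operators whose potentials may be as singular as the Hardy potential at every boundary point, and for conductivities which vanish or blow up there.

Let $n\ge2$, let $\bB$ be the unit ball in $\bR^n$ with center $o$ and boundary $\bS$, and put $\varrho=(1-|x|^2)/2$. We are interested in the operator $-\Delta_0+q$, where $\Delta_0$ is the Euclidean Laplacian and $\varrho^2q$ is bounded. It is convenient to view $\bB$ as the hyperbolic space $\bH$, with metric $\varrho^{-2}dx^2$, volume element $dv$, and Laplacian $\Delta$. Then
\begin{equation}\label{eq-conf}
L:=-\Delta+V=\varrho^{\frac{n+2}2}(-\Delta_0+q)\varrho^{-\frac{n-2}2},\qquad V=\varrho^2q-\frac{n(n-2)}4 .
\end{equation}
The potential $V$ is real and measurable, and for some $\kappa\in(0,1)$ it satisfies the boundedness and coercivity conditions
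\begin{equation}\label{eq-class}
|V|\le\kappa^{-1},\qquad \int_{\bH}\big(|\nabla\varphi|^2+V\varphi^2\big)\,dv\ge\kappa\int_{\bH}\varphi^2\,dv\quad\text{for }\varphi\in C_0^\infty(\bH).
\end{equation}
The second condition is the Hardy inequality for $-\Delta_0+q$.

In this generality solutions have no expansion at the boundary, so the usual definitions of the Dirichlet-to-Neumann map and of the scattering matrix do not apply. There is nevertheless a natural measurement. If $G$ is the Green's function of $L$, the \emph{Na\"im kernel} \cite{Naim} is
\begin{equation}\label{eq-naim}
\Theta(\xi,\eta)=\lim_{x\to\xi,\ y\to\eta}\frac{G(x,y)}{G(x,o)G(o,y)},\qquad \xi,\eta\in\bS,\quad\xi\ne\eta .
\end{equation}
Moving the base point $o$ multiplies $\Theta$ by a factor $c(\xi)c(\eta)$. We therefore say that two potentials have the same data if
\begin{equation}\label{eq-data}
\Theta_1(\xi,\eta)=c(\xi)c(\eta)\Theta_2(\xi,\eta)\quad\text{for }\xi\ne\eta
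\end{equation}
with some positive $c\in C(\bS)$. For $q\in C^\infty(\overline\bB)$, the function $-\Theta$ is, up to such a factor, the kernel of the Dirichlet-to-Neumann map off the diagonal. The question is whether \eqref{eq-data} implies $V_1=V_2$.

We show that the answer is always yes when $n=2$. When $n\ge3$, it is yes provided that the potentials have small mean oscillation along large spheres. As a model case, our results apply to the equation $\dv(\sigma Du)=0$ in $\bB$ with
\begin{equation}\label{eq-model}
\sigma(x)=\varrho^\alpha\,b(\log\varrho)\,a(x).
\end{equation}
Here $\alpha\in(-1,1)$, $0<a\in C^2(\overline\bB)$, and $\log b\in C^2(\bR)$ is bounded together with two derivatives. All of $\alpha$, $a$, and $b$ are unknown, and we prove that the Dirichlet-to-Neumann map determines $\sigma$.

The problem for conductivities was posed by Calder\'on \cite{Cal}. Uniqueness was proved by Sylvester and Uhlmann \cite{SU} for smooth coefficients when $n\ge3$. In the plane it was proved by Astala and P\"aiv\"arinta \cite{AP} for uniformly elliptic conductivities and by Bukhgeim \cite{Buk} for potentials. Some regularity is needed when $n=3$, in view of the recent counterexample \cite{OAI2} with bounded measurable conductivities.

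Less is known for singular or degenerate coefficients. Greenleaf, Lassas, and Uhlmann \cite{GLU} proved uniqueness for a class of conormal potentials, and showed that it fails when the potential blows up fast enough on an interior hypersurface. Astala, Lassas, and P\"aiv\"arinta \cite{ALP} treated planar conductivities under conditions of exponential integrability, which \eqref{eq-model} does not meet if $\alpha\ne0$. Covi and R\"uland \cite{CR} recovered bounded potentials in equations with a known power weight. In the hyperbolic picture, Joshi and S\'a Barreto \cite{JS} showed that the scattering matrix at one non-exceptional energy gives the Taylor series at infinity of a potential which is smooth up to the boundary and vanishes there. Guillarmou and Tzou \cite{GT} recovered potentials in $\varrho^2C^\infty$ on asymptotically hyperbolic surfaces. See also \cite{Iso} for the relation between the hyperbolic and Euclidean problems. We are not aware of an earlier uniqueness theorem in which the unknown potential has the critical size $\varrho^{-2}$ and no leading term.

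The works closest to ours in method are the recent solution \cite{OAI1} of the smooth anisotropic problem and its counterpart \cite{CJLT} for smooth potentials on a compact manifold. There a mixed Green kernel, which solves one equation in each variable, is continued toward the diagonal and is used to transfer solutions of one equation to solutions of the other. We also use such a kernel. In \cite{OAI1,CJLT} the construction begins by determining the boundary jets and extending both operators to a common exterior region. Neither step is available under \eqref{eq-class}, since the operator is a large perturbation of the Laplacian at every scale near every boundary point.

Our substitute is a uniqueness property at infinity: a solution which is $o(G(\cdot,o))$ on an open part of $\bS$ is zero. We prove it in two situations. For potentials depending only on the vertical variable of the upper half-space, it reduces to a conormal problem with a rough degenerate weight. There we differentiate tangentially and integrate the flux from the boundary, as Dong and Phan \cite{DP} do for power weights. For arbitrary potentials in the plane, we use a blow-up and a topological argument. By compactness, the uniqueness property gives a Carleman estimate with a boundary term which loses only a power of the large parameter. With it we construct the mixed kernel up to the diagonal in one step and show that its pole has finite order. An algebraic argument then shows that the order is zero.

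The paper is arranged as follows. Section \ref{sec2} contains the notation and the statements. In Section \ref{sec3}, we collect estimates of Green's functions and define traces at infinity. The uniqueness property is established in Section \ref{sec4}. Theorems \ref{thm1} and \ref{thm2} and Corollary \ref{cor} are proved in Section \ref{sec5}.

\section{Notation and main theorems}\label{sec2}

\subsection{Notation}
All functions are real valued. We write $d$ for the hyperbolic distance, $B_s(x)$ for hyperbolic balls, $r(x)=d(o,x)$, and $\overline\bH=\bH\cup\bS$. The symbols $\nabla$ and $L_2$ refer to the hyperbolic metric, while $D$ and $\dv$ are Euclidean. A \emph{half-space} $H$ is a component of the complement of a totally geodesic hyperplane, and $\partial_\infty H\subset\bS$ is the open cap which it bounds. In the upper half-space model $\{x=(x',x_n):x_n>0\}$, examples are
\[
H_s(\xi)=\{x:x_n>0,\ |x-(\xi,0)|<s\},\qquad H_s=H_s(0).
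\]
We put $e_n=(0,\ldots,0,1)$.

Given an oriented hyperplane $\Pi$, we use the coordinates $(t,z)\in\bR\times\Pi$, where $t$ is the signed distance to $\Pi$ and $z$ is the nearest point of $\Pi$. With $\theta=\theta(t)=2\arctan e^{-t}\in(0,\pi)$, we have $\sin\theta=1/\cosh t$, and the metric is
\begin{equation}\label{eq-fermi}
dt^2+\cosh^2t\,g_\Pi=(\sin\theta)^{-2}(d\theta^2+g_\Pi).
\end{equation}
The limits of $(t,z)$ as $t\to\pm\infty$ are denoted by $\xi_\pm(z)$.

Let $\cV$ be the set of potentials satisfying \eqref{eq-class}, with the weak$^*$ topology of $L_\infty$. It is compact, metrizable, and invariant under isometries. We call $V$ \emph{layered} if it depends only on $x_n$ in some upper half-space model. Interior estimates, the Harnack inequality, and unique continuation from open sets are used without comment. The letter $N$ denotes constants which depend only on $n$ and $\kappa$ unless indicated otherwise, and $A\asymp B$ means $N^{-1}B\le A\le NB$.

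\subsection{Main theorems}
In the plane no additional condition is needed.

\begin{theorem}\label{thm1}
Let $n=2$, $\kappa\in(0,1)$, and let $V_1,V_2$ satisfy \eqref{eq-class}. If \eqref{eq-data} holds, then $V_1=V_2$ a.e.
\end{theorem}

In higher dimensions we use a condition of partially VMO type at infinity.

\begin{assumption}[$\gamma_0,R_0$]\label{assump}
For every $x\in\bH$ with $r(x)\ge R_0$,
\[
\inf_W\fint_{B_1(x)}|V(y)-W(r(y))|\,dv(y)\le\gamma_0,
\]
where the infimum is over all bounded measurable functions $W$ of one variable.
\end{assumption}

\begin{theorem}\label{thm2}
Let $n\ge3$ and $\kappa\in(0,1)$. There is $\gamma_0=\gamma_0(n,\kappa)>0$ with the following property. Let $V_1,V_2$ satisfy \eqref{eq-class} and \textup{Assumption \ref{assump} ($\gamma_0,R_0$)} for some $R_0$. If \eqref{eq-data} holds, then $V_1=V_2$ a.e.
\end{theorem}

\begin{remark}
(i) Assumption \ref{assump} holds for every $\gamma_0>0$, with a suitable $R_0$, if in polar coordinates $V=V(r,\xi)$ is bounded and is continuous in $\xi\in\bS$ uniformly with respect to $r$. The dependence on $r$ is unrestricted, and $V_1-V_2$ need not be small anywhere. One may add any bounded function which is at most $\gamma_0/2$ in absolute value outside a compact set. We do not know whether the assumption can be removed from Theorem \ref{thm2}.

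(ii) By conformal invariance and Koebe's theorem, Theorem \ref{thm1} applies in every simply connected domain $\Omega\subsetneq\bR^2$, with $\bS$ replaced by the prime ends. It covers, for instance, all potentials with $0\le q\le N\operatorname{dist}(\cdot,\partial\Omega)^{-2}$.
\end{remark}

Next we turn to conductivities. Suppose that $\sigma\in C^2(\bB)$ satisfies, for some $\alpha\in(-1,1)$ and $N_0\ge1$,
\begin{equation}\label{eq-sigma}
N_0^{-1}\varrho^\alpha\le\sigma\le N_0\varrho^\alpha,\qquad \varrho|D\log\sigma|+\varrho^2|D^2\log\sigma|\le N_0 .
\end{equation}
For $f\in C^\infty(\bS)$, let $u_f$ be the finite energy solution of $\dv(\sigma Du)=0$ with boundary value $f$. The Dirichlet-to-Neumann map is given by
\[
\langle\Lambda_\sigma f,g\rangle=\int_\bB\sigma Du_f\cdot Dg\,dx,\qquad g\in C^\infty(\overline\bB).
\]

\begin{corollary}\label{cor}
Let $n\ge2$ and let $\sigma_1,\sigma_2$ satisfy \eqref{eq-sigma}, possibly with different exponents. If $n\ge3$, assume also that the component of $\varrho D\log\sigma_j$ orthogonal to $x$ tends to zero as $|x|\to1$. Then $\Lambda_{\sigma_1}=\Lambda_{\sigma_2}$ implies $\sigma_1=\sigma_2$.
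\end{corollary}

\section{Green's functions and $L_2$-solutions}\label{sec3}

Let $V\in\cV$. Suppose that $v\in L_2(\Omega)$ is a solution, or a nonnegative subsolution, in an open set $\Omega$, and that $\zeta$ is bounded, Lipschitz, and supported in $\Omega$. Testing with $\zeta^2v$, first for compactly supported $\zeta$, gives
\begin{equation}\label{eq-cacc}
\kappa\int\zeta^2v^2\,dv\le\int\big(|\nabla(\zeta v)|^2+V\zeta^2v^2\big)\,dv\le\int|\nabla\zeta|^2v^2\,dv .
\end{equation}
In particular, a nonnegative subsolution in $L_2(\bH)$ is zero. This yields the \emph{maximum principle}: a continuous subsolution $v$ in $\Omega$ with $v\le0$ on $\partial\Omega\cap\bH$ and $v_+\in L_2(\Omega)$ is nonpositive.

The operator $L$ is self-adjoint on $L_2(\bH)$. Its inverse has norm at most $\kappa^{-1}$ and a positive symmetric kernel $G$. Thus $v=G(Lv)$ whenever $v,Lv\in L_2(\bH)$. Put $\Gamma=\min\{G,1\}$. By the local bounds for Green's functions and the Harnack inequality, $\Gamma\asymp1$ for $d(x,y)\le1$, $\Gamma\asymp G$ for $d(x,y)\ge1/2$, and
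\begin{equation}\label{eq-harnack}
\Gamma(x,y)\le Ne^{Nd(x,\tilde x)}\Gamma(\tilde x,y).
\end{equation}
We apply \eqref{eq-cacc} to $G(x,\cdot)$, taking for $\zeta$ truncations of $e^{\delta d(x,\cdot)}$ cut off near $x$. For some $\delta=\delta(\kappa)>0$ this gives
\begin{equation}\label{eq-agmon}
\int_\bH e^{2\delta d(x,y)}\Gamma(x,y)^2\,dv(y)\le N,\qquad\text{and hence}\quad\Gamma(x,y)\le Ne^{-\delta d(x,y)} .
\end{equation}

For a base point $p$, write $k_p(x,y)=G(x,y)/G(p,y)$, and let $k=k_o$. We rely on the following results of Ancona.

\begin{theorem}[\cite{Anc}]\label{thm-anc}
Let $V\in\cV$.

\textup{(i)} If $y$ is within distance $R$ of the geodesic segment $[x,z]$, then
\begin{equation}\label{eq-anc}
\Gamma(x,z)\asymp\Gamma(x,y)\Gamma(y,z),
\end{equation}
with constants depending only on $n$, $\kappa$, and $R$.

\textup{(ii)} As $y\to\xi\in\bS$, the functions $k_p(\cdot,y)$ converge locally uniformly to a positive solution $k_p(\cdot,\xi)$. It is minimal, that is, every positive solution below it is a multiple of it. Every positive solution in $\bH$ equals $\int_\bS k(\cdot,\xi)\,d\omega(\xi)$ for a finite positive measure $\omega$.
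\end{theorem}

The hypothesis of (i) holds, with a controlled $R$, whenever $d(x,y)+d(y,z)-d(x,z)$ is bounded.

\begin{lemma}\label{lem-stab}
Let $V_i\to V$ in $\cV$, and let $y_i\in\overline\bH$ tend to $\xi\in\bS$. Then the corresponding kernels satisfy $k_p^i(\cdot,y_i)\to k_p(\cdot,\xi)$ locally uniformly.
\end{lemma}

\begin{proof}
By interior estimates and \eqref{eq-agmon}, every subsequential limit of $G^i(\cdot,y)$ is a fundamental solution of $L$ which is square integrable away from $y$. It therefore equals $G(\cdot,y)$, so $G^i\to G$ off the diagonal.

Every subsequential limit $h$ of $k^i_p(\cdot,y_i)$ is a positive solution of $Lh=0$ with $h(p)=1$. Fix $x$, and take $y$ on the ray $[p,\xi)$ within distance $1$ of the ray $[x,\xi)$. For large $i$, $y$ is within distance $2$ of both $[p,y_i]$ and $[x,y_i]$. By \eqref{eq-anc}, first for $V_i$ and then for $V$,
\[
h(x)\le N\Gamma(x,y)/\Gamma(p,y)\le Nk_p(x,\xi).
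\]
Since $N$ does not depend on $x$, minimality gives $h=k_p(\cdot,\xi)$.
\end{proof}

We define the \emph{trace} of a function at $\xi\in\bS$ by
\[
\tr_pu(\xi)=\lim_{x\to\xi}u(x)/G(x,p),\qquad\tr=\tr_o,
\]
so that $\tr_pu(\xi)=\tr u(\xi)/k(p,\xi)$.

\begin{lemma}\label{lem-trace}
\textup{(i)} If $u\in L_2(H_1)$ is a solution or a nonnegative subsolution in $H_1$, then
\begin{equation}\label{eq-min}
|u|\le N\|u\|_{L_2(H_1)}\Gamma(\cdot,e_n)\quad\text{in }H_{1/4}.
\end{equation}
If $u$ is a solution, then $u/G(\cdot,e_n)$ extends continuously to $\partial_\infty H_{1/4}$.

\textup{(ii)} Let $V_i\to V$ in $\cV$, and let $u_i$ be solutions for $V_i$ which are bounded in $L_2(H_1)$. Then a subsequence converges to a solution $u$ for $V$, locally uniformly in $H_1$ and strongly in $L_2(H_{1/4})$. The traces $\tr_{e_n}u_i$ converge to $\tr_{e_n}u$ pointwise on $\partial_\infty H_{1/4}$.
\end{lemma}

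\begin{proof}
Let $\chi$ be a smooth function of $|x|$ with $0\le\chi\le1$, equal to $1$ for $|x|\le1/2$ and to $0$ for $|x|\ge3/4$. Put $f=-2\nabla\chi\cdot\nabla u-u\Delta\chi$. By \eqref{eq-cacc}, $\|f\|_{L_2}\le N\|u\|_{L_2(H_1)}$. We have $\chi u=Gf$ for solutions and $\chi u\le G|f|$ for subsolutions. A geodesic from $x\in H_{1/4}$ to $z\in\spt\nabla\chi$ passes within a bounded distance of $e_n$, so $G(x,z)\le N\Gamma(x,e_n)\Gamma(e_n,z)$. Now \eqref{eq-min} follows from \eqref{eq-agmon} and the Cauchy--Schwarz inequality. For solutions, dominated convergence gives the continuous extension and the formula
\begin{equation}\label{eq-trrep}
\tr_{e_n}u(\xi)=\int k_{e_n}(z,\xi)f(z)\,dv(z).
\end{equation}

In (ii), interior estimates give the locally uniform convergence. By \eqref{eq-min} and \eqref{eq-agmon}, the tails of $u_i$ in $L_2(H_{1/4})$ are uniformly small, which gives the strong convergence. In the same way, Lemma \ref{lem-stab} shows that $k^i_{e_n}(\cdot,\xi)$ converges strongly in $L_2(\spt\nabla\chi)$. Since $f_i\to f$ weakly in $L_2$, we can pass to the limit in \eqref{eq-trrep}.
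\end{proof}

By using isometries, we see that a solution $u\in L_2(H)$ in any half-space has a continuous trace on $\partial_\infty H$, which depends continuously on $u$. If $y$ ranges over a compact subset of $\overline\bH$ disjoint from the closure of $H$, then $k(\cdot,y)$ is bounded on $H$ by a multiple of $\Gamma(\cdot,o)$. Hence $y\mapsto k(\cdot,y)\in L_2(H)$ is continuous there. It follows that the limit \eqref{eq-naim} exists and is continuous, symmetric, and, by \eqref{eq-anc}, positive. Moreover, $\Theta(\cdot,\eta)=\tr k(\cdot,\eta)$.

In the upper half-space model we put $\phi=k_{e_n}(\cdot,\infty)$. For $p=(\xi,s)$, \eqref{eq-anc} and \eqref{eq-agmon} give
\begin{equation}\label{eq-phi}
\phi\asymp\phi(p)\Gamma(\cdot,p)\ \text{ in }H_{2s}(\xi),\qquad\int_{H_s(\xi)}\phi^2\,dv\asymp\int_{H_{2s}(\xi)}\phi^2\,dv\asymp\phi(p)^2 .
\end{equation}
Thus, for $w=u/\phi$, the estimate \eqref{eq-min} takes the scale invariant form
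\begin{equation}\label{eq-sup}
\sup_{H_{s/4}(\xi)}w^2\le N\int_{H_s(\xi)}w^2\phi^2\,dv\Big/\int_{H_s(\xi)}\phi^2\,dv .
\end{equation}
At a finite boundary point, the trace of $u$ is zero if and only if $w$ tends to zero.

\section{Equations with layered or planar potentials}\label{sec4}

We say that $V\in\cV$ has \emph{property} (U) if every solution $u\in L_2(H)$ in a half-space $H$ with $\tr u=0$ on $\partial_\infty H$ is identically zero. By passing to a smaller half-space, it is then enough that the trace vanishes on a nonempty open subset of $\partial_\infty H$.

\subsection{Layered potentials}
The use of the flux in the next proof follows \cite[Section 4]{DP}. We combine it with Ehrenpreis-type mollifiers, as in Holmgren's theorem.

\begin{proposition}\label{prop-layer}
Every layered $V\in\cV$ has property \textup{(U)}.
\end{proposition}

\begin{proof}
Let $V=V(x_n)$. Each reflection $x'\mapsto2\xi-x'$ preserves $L$ and fixes $\infty$, so it multiplies $\phi$ by a constant. The constant is $1$ because the reflection has fixed points in $\bH$. Hence $\phi=\phi(x_n)$.

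Let $u$ be as in (U). After a translation and a dilation, $w=u/\phi$ is bounded and continuous up to the boundary in $H_1$, vanishes for $x_n=0$, and solves
\[
\dv(\mu Dw)=0,\qquad\mu(x_n)=x_n^{2-n}\phi(x_n)^2 .
\]
For $0<a\le s$, we restrict the integral over $H_{2s}$ in \eqref{eq-phi} to $\{|x'|<s,\ a/2<x_n<a\}$. By the Harnack inequality, $(s/a)^{n-1}\phi(a)^2\le N\phi(s)^2$, that is,
\begin{equation}\label{eq-mu}
\mu(a)\le N(a/s)\mu(s),\qquad0<a\le s .
\end{equation}

Fix a smooth even probability density supported in the unit ball of $\bR^{n-1}$. Rescale it to the radius $1/(4j)$, and let $\psi_j$ be the $j$-fold convolution power of the result. Then $\psi_j$ is supported in $\{|x'|\le1/4\}$, has variance at most $1/j$, and satisfies $\|\Delta_{x'}^j\psi_j\|_{L_1}\le(Nj)^{2j}$. For $|x'|<1/4$ and $0<x_n<1/2$, put $w_i=w*\Delta_{x'}^i\psi_j$, with the convolution taken in $x'$. These functions are bounded, vanish for $x_n=0$, and satisfy
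\[
D_n(\mu D_nw_i)=-\mu w_{i+1}.
\]
So the flux $\mu D_nw_i$ has a limit as $x_n\to0$. The limit is zero, since $w_i$ is bounded and $\int_0\mu^{-1}=\infty$ by \eqref{eq-mu}. Integrating twice and using \eqref{eq-mu}, we get
\[
|w_i(x',x_n)|\le N\int_0^{x_n}\!\!\int_0^s|w_{i+1}(x',a)|\,da\,ds .
\]
After $j$ steps,
\[
|w*\psi_j|\le\frac{N^jx_n^{2j}}{(2j)!}\sup|w_j|\le(Nx_n)^{2j}\sup_{H_1}|w| .
\]
As $j\to\infty$, $w*\psi_j\to w$. Therefore $w=0$ for $|x'|<1/4$ and small $x_n$, and $u\equiv0$ by unique continuation.
\end{proof}

\subsection{A Carleman inequality}
The angle $\theta$ is one of the limiting Carleman weights of \cite{DKSU}. We convexify it by a factor which is singular at infinity. Singular weights were used for unique continuation at infinity in \cite{Maz}. Put
\[
\beta=2+\kappa^{-1}+n^2/4,\qquad\Psi=e^{-\tau\theta}\cosh^\beta t .
\]

\begin{lemma}\label{lem-carl}
Let $V\in\cV$ and $\tau\in\bR$. If $v,Lv\in L_2(\bH)$ and $t$ is bounded on $\spt v$, then $\|\Psi v\|_{L_2}\le\|\Psi Lv\|_{L_2}$.
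\end{lemma}

\begin{proof}
For $j>0$, let $\varphi_j=-\tau\theta-j\log\sin\theta$, so that $\varphi_j''=j/\sin^2\theta$. Let $\lambda\in\bR$, let $y(\theta)$ have compact support in $(0,\pi)$, and put $Z=e^{\varphi_j}y$. Expanding the square and integrating the cross term by parts,
\begin{equation}\label{eq-first}
\int e^{2\varphi_j}|y'+\lambda y|^2=\int|Z'-(\varphi_j'-\lambda)Z|^2\ge\int\varphi_j''|Z|^2=j\int e^{2\varphi_{j+1}}|y|^2 .
\end{equation}
Let $Y=-\Delta-n(n-2)/4$ be the conformal Laplacian, and now let $y=(\sin\theta)^{-(n-2)/2}v$. By \eqref{eq-fermi},
\[
Yv=(\sin\theta)^{\frac{n+2}2}(-\partial_\theta^2+A)y,\qquad A=-\Delta_\Pi-(n-2)^2/4\ge0 .
\]
We factor $\partial_\theta^2-A=(\partial_\theta-\sqrt A)(\partial_\theta+\sqrt A)$ and apply \eqref{eq-first} twice in a spectral representation of $A$. This gives
\begin{align*}
\|\Psi Yv\|_{L_2}^2&=\iint e^{2\varphi_{\beta-1}}|(\partial_\theta^2-A)y|^2\,d\theta\,dz\\
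&\ge(\beta-1)\beta\iint e^{2\varphi_{\beta+1}}y^2\,d\theta\,dz=(\beta-1)\beta\|\Psi v\|_{L_2}^2 .
\end{align*}
Since $L-Y$ is multiplication by a function bounded by $\beta-2$, the lemma follows.
\end{proof}

\subsection{Arbitrary potentials in the plane}

\begin{proposition}\label{prop-plane}
If $n=2$, then every $V\in\cV$ has property \textup{(U)}.
\end{proposition}

\begin{proof}
Suppose that $u\in L_2(H_1)$ is a nonzero solution with zero trace on $(-1,1)$, and let $w=u/\phi$.

\smallskip\noindent
{\bf Step 1: a Hopf lemma.} We claim that there is $s_0=s_0(\kappa)\in(0,e^{-2})$ such that
\begin{equation}\label{eq-hopf}
w(y)\le N\sup_{H}w_-,\qquad H=H_{y_2/s_0}(y_1),
\end{equation}
whenever the Euclidean closure of $H$ lies in $\{|x|<1\}$. By scaling, we may take $H=H_1$ and $y=s_0e_2$. Let $a=\sup_Hw_-$ and $U=u+a\phi\ge0$. By \eqref{eq-anc} and \eqref{eq-phi}, for a suitable $N_1=N_1(\kappa)$ the function
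\[
b=G(\cdot,y)-N_1\Gamma(e_2,y)\phi
\]
is nonpositive on $\partial H\cap\bH$. On $\partial B_1(y)$ we have $b\le N$ and $U\ge U(y)/N$. The maximum principle gives $U\ge U(y)b/N$ in $H\setminus B_1(y)$. In $H_{s_0}\setminus B_1(y)$, \eqref{eq-phi} shows that
\[
b\ge\big(N^{-1}-N\Gamma(e_2,y)^2\big)\phi/\phi(y).
\]
By \eqref{eq-agmon}, the bracket is at least $1/(2N)$ if $s_0$ is small. Approaching the boundary, where $U/\phi\to a$, we obtain $a\ge(w(y)+a)/N$. This proves \eqref{eq-hopf}.

\smallskip\noindent
{\bf Step 2: a lower bound.} For every open interval $J\subset(-1,1)$, there is $c_J>0$ such that
\begin{equation}\label{eq-lower}
\sup_{J\times(0,h)}w_+\ge c_Jh^\beta\quad\text{and}\quad\sup_{J\times(0,h)}w_-\ge c_Jh^\beta\quad\text{for all small }h .
\end{equation}
Indeed, let $H=\{t>0\}$ be the half-disc over the middle third of $J$. Apply Lemma \ref{lem-carl} to $\chi(t)u$, where $\chi=1$ on $[2,T+1]$ and $\chi=0$ outside $[1,T+2]$. By \eqref{eq-cacc}, for $\tau>0$ and $T\ge3$,
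\[
e^{-\tau\theta(3)}\|u\|_{L_2(3<t<4)}\le Ne^{-\tau\theta(2)}\|u\|_{L_2(H)}+Ne^{\beta T}\|u\|_{L_2(t>T)} .
\]
The norm on the left is positive and $\theta(3)<\theta(2)$. Fixing a large $\tau$, we find $\|u\|_{L_2(t>T)}\ge ce^{-\beta T}$ with $c>0$ independent of $T$. On $\{t>T\}$ we have $x_2\le|J|/\sinh T$, and $\phi\in L_2(H)$. Hence $\sup_{H\cap\{x_2<h\}}|w|\ge ch^\beta$ for small $h$. Now \eqref{eq-hopf} for $\pm w$ gives \eqref{eq-lower}.

\smallskip\noindent
{\bf Step 3: blow-up.} For small $h$, choose $|\xi_h|<1/8$ with $\sup_{H_h(\xi_h)}|w|\ge ch^\beta$. Let $s_h\in[h,1/8]$ maximize $s^{-\beta-1}\sup_{H_s(\xi_h)}|w|$. The maximum tends to infinity as $h\to0$, and $w$ is bounded in $H_{1/4}$, so $s_h\to0$. We map $H_{s_h}(\xi_h)$ onto $H_1$ by a translation and a dilation, and normalize. This gives potentials $V_h\in\cV$ and solutions $u_h=w_h\phi_h$ with zero traces such that
\[
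\sup_{H_1}|w_h|=1,\qquad\sup_{H_R}|w_h|\le R^{\beta+1}\quad\text{for }1\le R\le1/(8s_h).
\]
By Lemmas \ref{lem-stab} and \ref{lem-trace}, along a subsequence $V_h$ and $\phi_h$ converge, and $u_h$ converges in $L_2(H_R)$ for each $R$. The limit is nonzero by \eqref{eq-sup}. Changing notation, we may thus assume that $u\not\equiv0$ is a solution in all of $\bH$, that its trace vanishes on $\bR$, and that $|w|\le R^{\beta+1}$ in $H_R$ for $R\ge1$. Steps 1 and 2 then give \eqref{eq-lower} for every bounded open interval $J$.

\smallskip\noindent
{\bf Step 4: counting components.} For any $\lambda>0$, each of the sets $\{\pm w>\lambda\}$ has at most $I_0=I_0(\kappa)$ components. This is a growth argument of Landis type. Let $\Omega_1,\ldots,\Omega_I$ be distinct components of $\{w>\lambda\}$, and let $a_i(R)$ be the supremum of $(w-\lambda)1_{\Omega_i}$ over $H_R$. The function $\phi(w-\lambda)1_{\Omega_i}$ is a nonnegative subsolution. By \eqref{eq-sup}, $a_i(R)^2\le N\nu_ia_i(4R)^2$, where $\nu_i$ is the proportion of $H_{4R}$ occupied by $\Omega_i$ for the measure $\phi^2dv$. Since $\sum\nu_i\le1$,
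\[
\prod_ia_i(R)^2\le(N/I)^I\prod_ia_i(4R)^2 .
\]
The left side is positive for large $R$. Iterating and using $a_i(R)\le R^{\beta+1}$, we get $I\le N16^{\beta+1}$. The same applies to $-w$.

\smallskip\noindent
{\bf Step 5: conclusion.} Fix an integer $l$ with $2\delta l>\beta+1$, and consider the intervals $(2i,2i+1)$, $1\le i\le(2l+1)I_0^2$. In this step, constants are only required to be independent of $h$. Let $h$ be small and $\lambda=h^{\beta+1}$. By \eqref{eq-lower}, above each interval and below the height $h$ there is a point where $w>\lambda$ and a point where $w<-\lambda$. By Step 4, we can select intervals $J_{-l},\ldots,J_l$, ordered from left to right, and points $y_i^\pm\in J_i\times(0,h)$ such that all $y_i^+$ lie in one component of $\{w>\lambda\}$ and all $y_i^-$ lie in one component of $\{w<-\lambda\}$. Join them inside these components by connected finite unions $F^+$ and $F^-$ of compact line segments.

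Let $X_i$ be the set of $x\in J_i\times(0,h)$ such that the open vertical segment below $x$ misses $F^+$, and let $b_i=\sup_{X_i}w_-$. We claim that
\begin{equation}\label{eq-neck}
b_i\le Nh^{2\delta}(b_{i-1}+b_{i+1}),\qquad|i|<l .
\end{equation}
For $j=i\pm1$, let $\ell_j\subset X_j$ be the vertical segment which starts on the axis below $y_j^+$ and ends at its first point in $F^+$. Let $p_j$ be the point of height $h$ on the same vertical line. The two segments and a simple arc in $F^+$ joining their upper ends form a crosscut of the half-plane. It cuts off a Euclidean bounded domain $\Omega$ whose boundary contains $J_i$. The segment below a point of $X_i$ starts in $\Omega$ and misses the crosscut, so $X_i\subset\overline\Omega$.

On the arc we have $u>0$. On $\ell_j$ we have $-u\le b_j\phi\le Nb_j\phi(p_j)G(\cdot,p_j)$ by \eqref{eq-phi}. Since $u\in L_2(\Omega)$, the maximum principle gives
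\[
-u\le N\sum_{j=i\pm1}b_j\phi(p_j)G(\cdot,p_j)\quad\text{in }\Omega .
\]
For $x\in X_i$, the horizontal distance from $x$ to $p_j$ is at least $1$, so $[x,p_j]$ passes within a bounded distance of $e_2$. Hence $G(x,p_j)\le N\phi(x)\phi(p_j)$. Also $\phi(p_j)\le N\Gamma(p_j,e_2)\le Nh^\delta$. This proves \eqref{eq-neck}.

All $b_i$ are bounded, so \eqref{eq-neck} yields $b_0\le Nh^{2\delta l}$. The same holds with $w_+$ and $F^-$ in place of $w_-$ and $F^+$. Let $x$ be the lowest point of $F^+\cup F^-$ on the vertical line through $y_0^+$. Both estimates apply at $x$, and so $h^{\beta+1}<|w(x)|\le Nh^{2\delta l}$. This is false for small $h$, and the proposition is proved.
\end{proof}

\subsection{A quantitative form of property (U)}
Let $\cK=\cV$ if $n=2$, and let $\cK$ be the set of layered potentials in $\cV$ if $n\ge3$. The set $\cK$ is compact. Indeed, the potentials which are layered in one fixed model form a closed set, and the others are obtained from these by rotations.

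\begin{lemma}\label{lem-quant}
For every $\epsilon>0$, there are a neighborhood $\cN$ of $\cK$ in $\cV$ and a constant $N_\epsilon$ such that, for $V\in\cN$ and every solution $u\in L_2(H_1)$,
\[
\|u\|_{L_2(H_{1/4})}\le\epsilon\|u\|_{L_2(H_1)}+N_\epsilon\|\tr_{e_n}u\|_{L_2(\{|\xi|<1/4\},d\xi)} .
\]
\end{lemma}

\begin{proof}
Otherwise there are $V_i\to V\in\cK$ and solutions with $\|u_i\|_{L_2(H_1)}=1$ and $\|u_i\|_{L_2(H_{1/4})}>\epsilon$, whose traces tend to zero in $L_2$. Lemma \ref{lem-trace} (ii) gives a nonzero solution for $V$ with zero trace on $\partial_\infty H_{1/4}$. This contradicts Proposition \ref{prop-layer} or \ref{prop-plane}.
\end{proof}

\section{Recovery of the coefficients}\label{sec5}

Given a neighborhood $\cN$ of $\cK$, we call $V\in\cV$ \emph{admissible} if there is $R_1\ge0$ such that $V\circ\iota\in\cN$ for every isometry $\iota$ with $r(\iota e_n)\ge R_1$. The neighborhood will be fixed in Proposition \ref{prop-carl}.

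In the next two subsections, $\Pi$ is an oriented hyperplane with $d(o,\Pi)\le R$. The constants $N$ may depend also on $R$ and on the potentials. The letter $M$ denotes exponents which depend only on $n$ and $\kappa$ and may increase from line to line. For $z\in\Pi$, put
\[
m(z)=\Theta(\xi_+(z),\xi_-(z))^{-1/2}.
\]
The point $z$ is within a bounded distance of $[o,(t,z)]$ for all $t$. By \eqref{eq-anc},
\begin{equation}\label{eq-m}
m(z)\asymp\Gamma(z,o)\asymp1/k(z,\xi_\pm(z)).
\end{equation}
We write $\tr^+u(z)=m(z)\tr u(\xi_+(z))$.

\subsection{A Carleman estimate with a boundary term}

\begin{proposition}\label{prop-carl}
There is a neighborhood $\cN$ of $\cK$, depending only on $n$ and $\kappa$, such that the following holds for every admissible $V$. Let $\tau\ge1$ and $T=R_1+R+4+\log\tau$. Suppose that $v,Lv\in L_2(\bH)$, that $t$ is bounded below on $\spt v$, and that $Lv=0$ in $\{t>T-1\}$. Then
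\begin{equation}\label{eq-carl}
\|e^{-\tau\theta}v\|_{L_2(\bH)}\le N\|\Psi Lv\|_{L_2(\bH)}+N\tau^M\|\tr^+v\|_{L_2(\Pi)} .
\end{equation}
In particular, $V$ has property \textup{(U)}.
\end{proposition}

\begin{proof}
Let $\cN$ be given by Lemma \ref{lem-quant}, with $\epsilon$ to be chosen. For $s\ge1$, the half-space which is orthogonal to the geodesic $t\mapsto(t,z)$ at $(s,z)$ and has $\xi_+(z)$ in its cap is
\[
H(s,z)=\{(t,\tilde z):\cosh d(z,\tilde z)<\tanh t/\tanh s\}.
\]
Hence, with an absolute constant $C$,
\begin{equation}\label{eq-incl}
\begin{split}
H(T,z)&\subset\{t>T,\ d(z,\tilde z)<Ce^{-T}\},\\
H(T+\log4,z)&\supset\{t>T+2,\ d(z,\tilde z)<C^{-1}e^{-T}\}.
\end{split}
\end{equation}
Take an isometry which maps $e_n$, $H_1$, and $H_{1/4}$ to $p=(T,z)$, $H(T,z)$, and $H(T+\log4,z)$. Since $r(p)\ge R_1$, Lemma \ref{lem-quant} applies to $v$ in these half-spaces. On the cap which appears in that lemma, $d\xi\asymp e^{(n-1)T}d\tilde z$. By \eqref{eq-m} and the Harnack inequality, we also have there
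\[
|\tr_pv(\xi_+(\tilde z))|\le Ne^{MT}|\tr^+v(\tilde z)| .
\]
We square the inequality of the lemma, integrate over $z\in\Pi$, and use \eqref{eq-incl}. The result is
\begin{equation}\label{eq-sum}
\|v\|_{L_2(t>T+2)}\le N_1\epsilon\|v\|_{L_2(t>T)}+NN_\epsilon e^{MT}\|\tr^+v\|_{L_2(\Pi)},\qquad N_1=N_1(n).
\end{equation}

Let $\chi(t)$ be a cutoff function equal to $1$ for $t\le T+3$ and to $0$ for $t\ge T+4$. Put $X=\|\Psi\chi v\|_{L_2}<\infty$. Lemma \ref{lem-carl} and \eqref{eq-cacc} give
\[
X\le\|\Psi Lv\|_{L_2}+N_2e^{\beta T}\|v\|_{L_2(t>T+2)} .
\]
For $t\ge T-1$, we have $\tau\theta\le2\tau e^{1-T}\le1$. So \eqref{eq-cacc} also gives
\begin{equation}\label{eq-tail}
e^{\beta T}\|v\|_{L_2(t>T)}\le\kappa^{-1/2}e^{\beta T}\|v\|_{L_2(T-1<t<T)}\le N_3X .
\end{equation}
Here $N_2$ and $N_3$ depend only on $n$ and $\kappa$. We choose $\epsilon=(2N_1N_2N_3)^{-1}$, which fixes $\cN$. The first term on the right of \eqref{eq-sum} is then absorbed, and $X$ is bounded by the right side of \eqref{eq-carl}. Together with \eqref{eq-tail}, this proves \eqref{eq-carl}.

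Finally, let $u$ be as in (U), with $H=\{t>0\}$. Take $v=\zeta(t)u$, where $\zeta=0$ for $t\le1$ and $\zeta=1$ for $t\ge2$. Then $\|e^{-\tau\theta}v\|_{L_2}\le Ne^{-\tau\theta(2)}\|u\|_{L_2(H)}$. Letting $\tau\to\infty$ shows that $u=0$ for $t>2$, and hence in $H$.
\end{proof}

For $g\in L_2(\Pi)$, define
\begin{align*}
Pg(x)&=\int_\Pi k(x,\xi_-(z))m(z)g(z)\,dz,\\
Sg(\tilde z)&=\int_\Pi m(\tilde z)\Theta(\xi_+(\tilde z),\xi_-(z))m(z)g(z)\,dz .
\end{align*}
The operator $S$ depends only on $\Theta$ and $\Pi$. Reversing the orientation of $\Pi$ replaces $S$ by $S^*$. Below, $\|\cdot\|$ is the norm of $L_2(\Pi)$.

\begin{lemma}\label{lem-three}
Let $V$ be admissible. Then $S$ is bounded on $L_2(\Pi)$, $Pg$ is a solution in $\bH$, and $\tr^+Pg=Sg$. For $\tau\ge1$,
\begin{equation}\label{eq-three}
\|e^{-\tau\theta}Pg\|_{L_2(t>-1)}+e^{-\pi\tau/2}\sup_\Pi|Pg|\le N\tau^M\big(\|Sg\|+e^{-\pi\tau}\|g\|\big).
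\end{equation}
\end{lemma}

\begin{proof}
For $t,s\ge0$, the distance between $x=(t,\tilde z)$ and $(-s,z)$ has hyperbolic cosine
\[
\cosh t\cosh s\cosh d(\tilde z,z)+\sinh t\sinh s .
\]
So this distance differs from $t+d(\tilde z,z)+s$ by a bounded amount. By \eqref{eq-anc} and \eqref{eq-m},
\begin{equation}\label{eq-ker}
\begin{split}
k(x,\xi_-(z))m(z)&\asymp\Gamma(x,\tilde z)\Gamma(\tilde z,z),\\
m(\tilde z)\Theta(\xi_+(\tilde z),\xi_-(z))m(z)&\asymp\Gamma(\tilde z,z).
\end{split}
\end{equation}
Put $\bar g(\tilde z)=\int_\Pi\Gamma(\tilde z,z)|g(z)|\,dz$. Thickening $\Pi$ to $\{|t|<1\}$, and using \eqref{eq-harnack} and the boundedness of $G$ on $L_2(\bH)$, we get $\|\bar g\|\le N\|g\|$. Thus $S$ is bounded and $Pg$ is a solution. The identity $\tr^+Pg=Sg$ follows by dominated convergence.

By \eqref{eq-ker} and \eqref{eq-harnack}, $|Pg(x)|\le N\Gamma(x,z)\bar g(z)$ if $x=(t,\tilde z)$, $t\ge0$, and $d(z,\tilde z)\le1$. We square, average over such $z$, and integrate in $x$. By \eqref{eq-agmon}, $\|Pg\|_{L_2(t>0)}\le N\|g\|$. For $t<0$, the Harnack inequality gives $|Pg(t,z)|\le Ne^{M|t|}\bar g(z)$. Hence
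\[
\|Pg\|_{L_2(t>-T-2)}\le Ne^{MT}\|g\| .
\]

Now apply \eqref{eq-carl} to $v=\zeta(t)Pg$, where $\zeta=0$ for $t\le-T-1$ and $\zeta=1$ for $t\ge-T$. On $\spt Lv$ we have $\Psi\le Ne^{\beta T}e^{-\pi\tau}$. With \eqref{eq-cacc}, this bounds the first term in \eqref{eq-three}. The bound for the second term follows from the interior estimate in the balls $B_{1/\tau}(x)$, $x\in\Pi$, where $\theta\le\pi/2+1/\tau$.
\end{proof}

\subsection{Construction of the mixed kernel}
Let $V_1,V_2$ be admissible and satisfy \eqref{eq-data}. From now on, the subscripts $1$ and $2$ refer to these potentials, and the base point is $o$. We replace $k_2(\cdot,\xi)$ by $c(\xi)k_2(\cdot,\xi)$ and $\tr_2$ by $c\tr_2$. This turns $\Theta_2$ into $\Theta_1$ and affects the preceding estimates only through the constants. The two potentials then have the same $m$ and the same $S$.

\begin{proposition}\label{prop-local}
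For $r(x)\le R$ and $0<\epsilon\le1$, there is $f$ supported in $B_\epsilon(x)$ such that $\|f\|_{L_2}\le N\epsilon^{-M}$ and
\begin{equation}\label{eq-local}
k_1(x,\xi)=\int f(y)k_2(y,\xi)\,dv(y)\quad\text{for all }\xi\in\bS .
\end{equation}
The same holds with the indices interchanged.
\end{proposition}

\begin{proof}
Let $\Pi$ pass through $x$, let $H=\{t>0\}$, and put $b(z)=m(z)k_1(x,\xi_+(z))$. By \eqref{eq-ker} for the opposite orientation, $b\asymp\Gamma_1(x,\cdot)$, so $b\in L_2(\Pi)$. Lemma \ref{lem-three} for $V_1$ and the opposite orientation gives
\[
|\langle b,g\rangle|\le Nj^Me^{\pi j/2}\big(\|S^*g\|+e^{-\pi j}\|g\|\big),\qquad j=1,2,\ldots.
\]
We dualize this bound, as in quantitative Runge approximation \cite{RS}. By the Hahn--Banach theorem on the subspace $\{(S^*g,e^{-\pi j}g)\}$ of $L_2(\Pi)^2$, there are $g_j\in L_2(\Pi)$ with
\[
\|Sg_j-b\|+e^{-\pi j}\|g_j\|\le Nj^Me^{-\pi j/2}.
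\]
Next we apply Lemma \ref{lem-three} for $V_2$ to $g_{j+1}-g_j$, with $\tau=j$. Since $\theta\le(\pi-\epsilon)/2$ for $t>\epsilon$,
\[
\|P_2(g_{j+1}-g_j)\|_{L_2(t>\epsilon)}\le Nj^Me^{-j\epsilon/2}.
\]
Therefore $P_2g_j$ converges to a solution $K_H$ for $V_2$ in $H$, and $\|K_H\|_{L_2(t>\epsilon)}\le N\epsilon^{-M}$. The trace is continuous under this convergence, and $Sg_j\to b$. Hence $\tr_2K_H=k_1(x,\cdot)$ on $\partial_\infty H$.

Suppose that two half-spaces $H$ and $H'$ with $x$ on their boundaries intersect. Then $H\cap H'$ is connected and contains a half-space at positive distance from $\partial H\cup\partial H'$. In that half-space $K_H-K_{H'}$ is square integrable and has zero trace. By property (U), $K_H=K_{H'}$ in $H\cap H'$. We thus obtain a solution $K$ for $V_2$ in $\bH\setminus\{x\}$ with $\tr_2K=k_1(x,\cdot)$ on $\bS$.

For $n$ mutually orthogonal hyperplanes through $x$, the $2n$ sets $\{\pm t\ge\epsilon/\sqrt n\}$ cover $\bH\setminus B_\epsilon(x)$. So $\|K\|_{L_2(\bH\setminus B_\epsilon(x))}\le N\epsilon^{-M}$. Let $\chi$ be a standard cutoff function which is $0$ in $B_{\epsilon/3}(x)$ and $1$ outside $B_{2\epsilon/3}(x)$, and put $f=(-\Delta+V_2)(\chi K)$. Then $f$ has the stated support and size, and $\chi K=G_2f$. Taking traces gives \eqref{eq-local}.
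\end{proof}

\subsection{Local isomorphisms between spaces of solutions}
In this subsection, balls are Euclidean. Let $q_1,q_2\in L_{\infty,\mathrm{loc}}(\bB)$, and let $\cS_j(B)$ be the space of solutions of $\Delta_0u=q_ju$ in a ball $B\Subset\bB$.

\begin{lemma}\label{lem-alg}
Suppose that for all balls $B\Subset\bB$ there are linear bijections $\cT:\cS_2(B)\to\cS_1(B)$ which commute with restrictions. Suppose also that, for a fixed integer $M$ and all small $\epsilon$, locally uniformly in $x$,
\begin{equation}\label{eq-T}
|\cT u(x)|\le N\epsilon^{-M}\sup_{B_\epsilon(x)}|u|,\qquad u\in\cS_2(B_\epsilon(x)),
\end{equation}
and that the same holds for $\cT^{-1}$. Then $q_1=q_2$ a.e.
\end{lemma}

\begin{proof}
We first recall the local expansion of solutions \cite{Bers,CF}. Let $\cH_j$ be the space of homogeneous harmonic polynomials of degree $j$, with any norm. Place the origin at a given point, and let $q$ be either potential. The following statements hold with locally uniform constants.
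\begin{itemize}
\item[(a)] If $u$ is a solution in $B_\epsilon$ with $|u(y)|\le A|y|^j$, then there is $p\in\cH_j$ with $\|p\|\le NA$ and $|u-p|\le NA\epsilon^{-1}|y|^{j+1}$ in $B_\epsilon$.
\item[(b)] There is $\epsilon_j>0$ such that for each $p\in\cH_j$ there is a solution $Ep$ in $B_{\epsilon_j}$, linear in $p$, with $|Ep-p|\le N\|p\||y|^{j+1}$.
\end{itemize}
To see this, subtract from the Newtonian kernel $\Phi(y-z)$ its Taylor polynomial of degree $j+1$ in $y$. The resulting integral operator $Q$ on $B_\epsilon$ satisfies $\Delta_0Qf=f$, and $|f|\le|y|^j$ implies $|Qf|\le N\epsilon|y|^{j+1}$. For (a), take the term of degree $j$ of the harmonic function $u-Q(qu)$. For (b), solve $u=p+Q(qu)$ by contraction in the norm $\sup|y|^{-j}|u|$.

Let $\nu(x)$ be the least integer $j\ge0$ such that $\cT u(x)=0$ for all solutions $u=O(|y-x|^{j+1})$ defined near $x$. By \eqref{eq-T}, $\nu\le M$. If $|u|\le1$ in $B_\epsilon(x)$, repeated use of (a) and (b) gives
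\[
u=\sum_{j\le\nu(x)}Ep_j+O(|y-x|^{\nu(x)+1}),\qquad\|p_j\|\le N\epsilon^{-j}.
\]
We apply \eqref{eq-T} to each $Ep_j$ at a fixed scale and obtain
\begin{equation}\label{eq-order}
|\cT u(x)|\le N\epsilon^{-\nu(x)}\sup_{B_\epsilon(x)}|u| .
\end{equation}
The constant is locally uniform, so the sets $\{\nu\le j\}$ are closed. Define $\nu'$ in the same way for $\cT^{-1}$. Being bounded, integer valued, and lower semicontinuous, both functions are locally constant on a dense open set. We show that they vanish on this set.

Place the origin at one of its points. There is $a\in\cH_\nu$ such that $\cT(Eh)(0)=a(D)h$ for all $h\in\cH_\nu$. We have $a\ne0$. If $\nu\ge1$, this follows from the minimality of $\nu$, and if $\nu=0$, from the surjectivity of $\cT$. Define $a'\in\cH_{\nu'}\setminus\{0\}$ likewise for $\cT^{-1}$.

Let $p\in\cH_{\nu+\nu'}$ and $u=Ep$. By \eqref{eq-order}, $\cT u=O(|y|^{\nu'})$. To find its leading term, fix $y\in\bR^n$. Let $h=\sum_{i\le\nu}h_i$, with $h_i\in\cH_i$, be the Taylor polynomial of $p$ at $y$ of degree $\nu$, and put
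\[
u_s=s^{-\nu-\nu'}Ep-\sum_{i\le\nu}s^{-i}Eh_i .
\]
As $s\to0$, $u_s(s\,\cdot)\to p-h$ locally uniformly. By \eqref{eq-order} in $B_{s\epsilon}(sy)$,
\[
\limsup_{s\to0}s^\nu|\cT u_s(sy)|\le N\epsilon^{-\nu}\sup_{B_\epsilon(y)}|p-h|=O(\epsilon).
\]
Since $\epsilon$ is arbitrary,
\[
\lim_{s\to0}s^{-\nu'}\cT u(sy)=\cT(Eh_\nu)(0)=a(D)h=(a(D)p)(y).
\]
By (a), $\cT u=a(D)p+O(|y|^{\nu'+1})$. Applying $\cT^{-1}$, we find $u(0)=a'(D)a(D)p$.

If $\nu+\nu'>0$, then $u(0)=0$. So $(aa')(D)$ annihilates $\cH_{\nu+\nu'}$, which means that $|y|^2$ divides $aa'$. But $|y|^2$ is irreducible over $\bR$ for $n\ge2$, and it divides no nonzero harmonic polynomial. Hence $\nu=\nu'=0$.

At the points of a dense set, therefore, $\cT u(x)$ depends only on $u(x)$. Near any point of $\bB$, take a positive solution $u_0$ and put $\lambda=\cT u_0/u_0$. By continuity, $\cT u=\lambda u$ there for all $u$. The two equations then give
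\[
2D\lambda\cdot Du+\big(\Delta_0\lambda+(q_2-q_1)\lambda\big)u=0\quad\text{a.e.}
\]
By (b), there are $n+1$ solutions for which the vectors $(u,Du)$ are independent near the given point. It follows that $D\lambda=0$ and $(q_2-q_1)\lambda=0$ near that point. The constant $\lambda$ is not zero because $\cT$ is injective, and the lemma is proved.
\end{proof}

\subsection{Proofs of Theorems \ref{thm1} and \ref{thm2}}
Both theorems follow from the next statement.

\begin{proposition}\label{prop-main}
If $V_1,V_2$ are admissible and satisfy \eqref{eq-data}, then $V_1=V_2$ a.e.
\end{proposition}

\begin{proof}
We first check that every solution $u$ for $V_j$ in a ball $B$ is a locally uniform limit of linear combinations of the functions $k_j(\cdot,\xi)$. Let $B'\Subset B$ be a smaller ball, and let $f\in L_2(B')$ be orthogonal to all these functions. Then $G_jf$ has zero trace. By (U) and unique continuation, it vanishes outside $\overline{B'}$. Integration by parts gives $\int fu\,dv=0$. The claim follows from the Hahn--Banach theorem and interior estimates.

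Now put $u_j=\sum_ic_ik_j(\cdot,\xi_i)$, $j=1,2$, with the same finitely many coefficients. By Proposition \ref{prop-local},
\[
|u_1(x)|\le N\epsilon^{-M}\sup_{B_\epsilon(x)}|u_2|,
\]
and the same holds with the indices interchanged. Hence a sequence of such functions $u_2$ converges locally uniformly in a ball if and only if the corresponding sequence $u_1$ does, and each limit determines the other. This defines linear bijections between the spaces of solutions in balls, which commute with restrictions and obey the same bounds. After the transformation \eqref{eq-conf}, Lemma \ref{lem-alg} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
When $n=2$, $\cN=\cK=\cV$, so every potential is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
It is enough to show that Assumption \ref{assump} implies admissibility if $\gamma_0=\gamma_0(n,\kappa)$ is small. Otherwise, there are $V_i\in\cV$ satisfying the assumption with parameters $(1/i,R_{0,i})$, and isometries $\iota_i$, such that
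\[
r(\iota_ie_n)\ge R_{0,i}+i,\qquad V_i\circ\iota_i\notin\cN .
\]
Along a subsequence, $V_i\circ\iota_i\to V\notin\cK$, and $o_i=\iota_i^{-1}o$ converges to a point of $\bS$. After composing with a convergent sequence of rotations about $e_n$, we may assume that $o_i=s_ie_n$ with $s_i\to\infty$. The limit $V$ is still not layered.

For $j<n$, the Killing field
\[
Z_i=D_j+s_i^{-2}\big(2x_j\,x\cdot D-|x|^2D_j\big)
\]
vanishes at $o_i$. Therefore $\int W(d(\cdot,o_i))Z_i\varphi\,dv=0$ for all bounded $W$ and all test functions $\varphi$. If $\varphi$ is supported in a ball of radius $1$, Assumption \ref{assump} gives $\int(V_i\circ\iota_i)Z_i\varphi\,dv\to0$. Hence $\int VD_j\varphi\,dv=0$ for all $j<n$. So $V$ is layered, which is a contradiction.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}
For $\sigma=\sigma_1$ or $\sigma_2$, put $\psi=\varrho^{(n-2)/2}\sqrt\sigma$ and $V=\Delta\psi/\psi$. By \eqref{eq-sigma}, $\log\psi$ has bounded hyperbolic gradient and Hessian, so $V$ is bounded. We have
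\begin{equation}\label{eq-liou}
\psi L(\psi\varphi)\,dv=-\dv(\sigma D\varphi)\,dx,\qquad\psi^2\,dv=\sigma\varrho^{-2}\,dx .
\end{equation}
Thus \eqref{eq-class}, for some $\kappa$, follows from the Hardy inequality with the weight $\varrho^\alpha$, $\alpha<1$.

Let $n\ge3$ and $r(\iota_ie_n)\to\infty$. Along a subsequence, $\iota_i^{-1}o$ converges to a point of $\bS$, and $\psi\circ\iota_i/\psi(\iota_ie_n)$ converges in $C^1_{\mathrm{loc}}$ to a positive function $\psi_\infty$. By the assumption on the tangential gradient, $\psi_\infty$ is constant on the horospheres centered at that point. Hence $V\circ\iota_i\to\Delta\psi_\infty/\psi_\infty\in\cK$. This shows that $V$ is admissible, as it also is when $n=2$.

Write $\psi=\int k(\cdot,\eta)\,d\omega(\eta)$. We need the following off-diagonal form of Doob's formula \cite{Doob}: if $f\in C^\infty(\bS)$ and $g\in C^\infty(\overline\bB)$ have disjoint supports, then
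\begin{equation}\label{eq-doob}
\langle\Lambda_\sigma f,g\rangle=-\iint\Theta(\xi,\eta)g(\xi)f(\eta)\,d\omega(\xi)\,d\omega(\eta).
\end{equation}
Since $|\varrho|^\alpha$ is locally an $A_2$ weight in $\bR^n$, finite energy solutions with smooth boundary values are continuous up to $\bS$; see \cite{FKS,FJK}. This applies to $u_f$. Away from the pole it also applies to $G(\cdot,o)/\psi$, which has boundary value zero. For $x$ near $\xi$ and $\eta$ away from $\xi$, $k(x,\eta)$ is bounded by a multiple of $G(x,o)$. So $\psi^{-1}\int k(\cdot,\eta)f(\eta)\,d\omega$ has boundary value $f$, and it equals $u_f$ by the classical maximum principle. In particular, $\omega$ has full support. The function $U=\psi u_f$ satisfies $\tr U=\int\Theta(\cdot,\eta)f(\eta)\,d\omega$ outside $\spt f$.

On $\spt g$ we have $|U|+|\nabla U|\le N\Gamma(\cdot,o)$, where $N$ may now depend on $f$ and $g$. Hence $F=L(gU)$ satisfies $|F|\le Ne^{-r}\Gamma(\cdot,o)$, and $gU=GF$. To take the trace, we observe that
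\begin{equation}\label{eq-shell}
\int_{j\le r(z)<j+1}k(z,y)\Gamma(z,o)\,dv(z)\le N\quad\text{for }j\ge0,\ y\in\overline\bH\setminus B_1(o).
\end{equation}
Indeed, let $y_i\in[o,y]$ be the points with $r(y_i)=i$. If $d(z,y)\ge1$, then by \eqref{eq-anc} the integrand is at most $N\Gamma(z,y_i)^2$ for the $y_i$ nearest to $z$. By \eqref{eq-agmon}, such points contribute at most $N\sum_ie^{-2\delta|i-j|}$. If $d(z,y)<1$, the integrand is at most $NG(z,y)$. This proves \eqref{eq-shell}.

By \eqref{eq-shell}, we have $g\tr U=\int k(z,\cdot)F(z)\,dv(z)$ on $\bS$, and $e^{-r}\psi\Gamma(\cdot,o)$ is integrable over $\bH$. We integrate with respect to $\omega$ and use \eqref{eq-liou}:
\[
\int g\tr U\,d\omega=\int\psi F\,dv=-\int_\bB\sigma Du_f\cdot Dg\,dx-\int_\bB\dv(\sigma u_fDg)\,dx .
\]
The last integral vanishes by a cutoff argument, because $\varrho^{-1}\sigma|u_f|\,dx=\varrho\psi|U|\,dv$ is a finite measure on $\spt g$. This gives \eqref{eq-doob}.

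Now suppose that $\Lambda_{\sigma_1}=\Lambda_{\sigma_2}$. By \eqref{eq-doob}, the measures $\Theta_j\,\omega_j\otimes\omega_j$, $j=1,2$, agree off the diagonal. Integrating in one variable against nonnegative functions with small supports, we see that $\omega_2=c\,\omega_1$ with $c$ positive and continuous. Since the measures have full support, \eqref{eq-data} holds. Proposition \ref{prop-main} gives $V_1=V_2$. Then $\Theta_1=\Theta_2$, so $c(\xi)c(\eta)=1$ for $\xi\ne\eta$, and $c\equiv1$. Therefore $\omega_1=\omega_2$, $\psi_1=\psi_2$, and $\sigma_1=\sigma_2$. \qed

\end{document}
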